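\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Completeness of the Darboux transformation]{Completeness of the Darboux transformation of the periodic derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the $n$-fold Darboux transformation (DT) of the derivative nonlinear Schr\"odinger (DNLS) equation. A periodic $L^2$ potential is a DT of a zero, constant or plane wave seed if and only if it has the Floquet discriminant of that seed. This classifies, with unique parameters, all spatially periodic solutions generated from these seeds by a DT of any order. For the zero seed they form disjoint tori, labelled by integers $0<k_1<\dots<k_n$, with mass $4\pi(k_n-k_{n-1}+\cdots\pm k_1)$. More generally, every $L^2$ potential of finite genus is a finite DT of a regular finite-gap potential and is real analytic. We deduce nonlinear stability in $L^2$ and $H^1$, for any genus and any mass, under a condition on the multiple periodic eigenvalues. For the multi-phase tori generated from plane waves this condition is explicit and is also necessary, threshold cases included.
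\end{abstract}
\maketitle

\noindent{\bf Key words}: derivative nonlinear Schr\"odinger equation, Darboux transformation, isospectral set, finite-gap solution, orbital stability.

\noindent{\bf MSC numbers}: 35Q55, 37K35, 37K45, 34A55.

\section{Introduction}

The derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{dnls}
iq_t-q_{xx}+i(|q|^2q)_x=0
\end{equation}
is a model for Alfv\'en waves in magnetized plasmas and for short optical pulses. Its Lax pair was found by Kaup and Newell (KN) \cite{KN}, and its Darboux transformation (DT) by Imai \cite{Imai} and Steudel \cite{Steudel}. Xu, He and Wang \cite{XHW} expressed the $n$-fold DT by determinants, applied it to zero, constant and plane wave seeds, and classified the solutions given by the one-fold DT. Coalescing eigenvalues were treated in \cite{GLL,ZGXWH}. These results lead from eigenfunctions to solutions. They do not characterize the solutions that are reached when $n$ is arbitrary.

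For periodic solutions the natural invariant is the Floquet discriminant. For Hill's operator, Borg \cite{Borg} showed that a potential without gaps is constant, and Hochstadt \cite{Hoch} that a potential with finitely many gaps is smooth. For the sine-Gordon and focusing NLS equations, isospectral sets also contain homoclinic orbits, which are produced by a DT at finitely many nonreal double points \cite{EFM,LM}. The KN problem has a further feature. A one-fold DT with a pure imaginary eigenvalue is available at \emph{infinitely many} double points. It preserves the discriminant and changes the mass by a multiple of $4\pi$. Thus Borg's theorem fails, and the isospectral set of zero is unbounded. Moreover, $L^2$ is the scaling critical space, and for $L^2$ potentials the usual large-eigenvalue asymptotics are not available near these double points.

Work on the stability of periodic DNLS waves has concentrated on the spectral stability of standing waves; see Hakkaev, Stanislavova and Stefanov \cite{HSS} and, for subharmonic perturbations, Ling, Tang and Yu \cite{LTY}. Chen, Pelinovsky and Upsal \cite{CPU} found, with numerical assistance, that these waves are spectrally stable to localized perturbations exactly when their eight branch points are pure imaginary. On the line, the DT has given the orbital stability of the soliton in $L^2$ \cite{YFL} and of the rational soliton in $H^1$ \cite{SWY}. On the circle, global well-posedness in $H^1$ was proved by Bahouri and Perelman \cite{BP2}. We know of no earlier description of the full KN isospectral sets of zero or of plane waves, and of no nonlinear stability theorem for periodic DNLS solutions with arbitrarily many phases.

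This paper has two aims. The first is to show that the DT accounts for the whole failure of Borg's theorem. We prove a Hochstadt theorem for $L^2$ potentials (Theorem 1), and identify the periodic Darboux transforms of the seeds of \cite{XHW} with their isospectral sets (Theorem 2). The second aim is to prove nonlinear stability (Theorem 3), with a necessary and sufficient condition for the tori generated from these seeds (Theorem 4).

The main step is to minimize the mass over all periodic Darboux transforms of a potential. At a minimizer certain winding numbers are monotone, and this replaces the missing asymptotics. Several ingredients are borrowed. Removing eigenvalues by a DT was used on the line in \cite{PSS,BP1}, and \cite{BP1} observed that a trivial transmission coefficient forces the mass into $4\pi\mathbb N$. The winding numbers are rotation numbers in the sense of \cite{JM}. Polynomial solutions of the Lax equation are the standard tool of finite-gap theory; see \cite{Wright} for the DNLS. Deducing stability from the conserved spectrum goes back to McKean \cite{McK}.

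Section 2 studies the action of the DT on the monodromy matrix and proves Theorem 1. Section 3 classifies the solutions generated from zero and non-zero seeds. Section 4 treats stability, and Section 5 gives the conclusions.

\section{Darboux transformation}

Put $z=\lambda^2$, $J=\diag(i,-i)$ and $\psi=(\phi,\varphi)^T$. The Lax pair of \eqref{dnls} is $\psi_x=U\psi$, $\psi_t=V\psi$, where
\[
U=U_q=\begin{pmatrix} iz&\lambda q\\ -\lambda\bar q&-iz\end{pmatrix},\qquad
V=(2z-|q|^2)U-i\lambda\begin{pmatrix}0&q_x\\ \bar q_x&0\end{pmatrix}.
\]
Let $\T=\R/L\Z$ and $q\in L^2(\T)$. The mass is $\|q\|^2=\int_0^L|q|^2dx$. Let $\Phi(x,\lambda)$ solve $\Phi_x=U\Phi$, $\Phi(0)=I$. The monodromy matrix $M(x,\lambda)=\Phi(x+L)\Phi(x)^{-1}$ is $L$-periodic and satisfies $M_x=[U,M]$. Write $f^*(z)=\overline{f(\bar z)}$. The symmetries of $U$ give
\[
M=\begin{pmatrix}A&\lambda B\\-\lambda B^*&A^*\end{pmatrix},\qquad
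N:=M-\frac\Delta2I=\begin{pmatrix}iG&\lambda B\\-\lambda B^*&-iG\end{pmatrix}.
\]
Here $\Delta=\Delta_q(z)=A+A^*$ is the discriminant and $G=(A-A^*)/2i$. By Gronwall's inequality these are entire functions of $z$ of exponential type. We have
\begin{gather}
D:=1-\Delta^2/4=\det N=G^2+zBB^*,\label{det}\\
B_x=2izB-2iqG,\qquad iG_x=z(\bar qB-qB^*).\label{ode}
\end{gather}
The energy is
\[
E(q)=\int_0^L\Big(|q_x|^2-\tfrac32|q|^2\im(\bar qq_x)+\tfrac12|q|^6\Big)dx .
\]

\begin{lemma}\label{growth}
For large $|z|$ on the four rays $\arg z=\pm\pi/4,\pm3\pi/4$,
\[
C^{-1}e^{L|\im z|}\le|\Delta|\le2|M|\le Ce^{L|\im z|}.
\]
Smooth potentials with the same discriminant have the same energy.
\end{lemma}

\begin{proof}
By symmetry assume $\eta=\im z=|z|/\sqrt2$. For a solution $\psi$, the vector $Y=e^{izx}\psi$ satisfies
\[
(|Y|^2)_x\le-4\eta|Y_1|^2+4|\lambda q||Y_1||Y_2|\le\sqrt2\,|q|^2|Y|^2 .
\]
This gives the upper bound.

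The ratio $v=\phi/\varphi$ satisfies $v_x=2izv+\lambda(q+\bar qv^2)$. The periodic solutions of this equation are the fixed points of
\[
v\mapsto\lambda\int_0^\infty e^{2izs}(q+\bar qv^2)(x-s)\,ds .
\]
By the Cauchy--Schwarz inequality and the absolute continuity of $\int|q|^2$, the quantity $|\lambda|\int_0^\infty e^{-2\eta s}|q(x-s)|ds$ tends to zero uniformly in $x$. So for large $|z|$ the map is a contraction of the unit ball of $C(\T)$, with constant at most $1/2$. By Young's inequality its fixed point satisfies $\|\lambda v\|\le\sqrt2\|q\|$. The corresponding eigenvalue of $M$ is
\[
\mu=\exp\Big(-iLz-\int_0^L\lambda\bar qv\,dx\Big),
\]
and $\Delta=\mu+\mu^{-1}$ gives the lower bound.

For smooth $q$ put $y_0=iq/2$, $y_1=q_x/4-i|q|^2q/8$ and $2iy_2=y_{1x}-i|q|^2y_1$. Then $y_0+y_1/z+y_2/z^2$ solves the equation $y_x=2izy+zq+\bar qy^2$ for $y=\lambda v$ up to $O(z^{-2})$. By the contraction property it differs from $\lambda v$ by $O(z^{-3})$. Hence $\mu$, and so $\Delta$, determines $\int_0^L\bar qy_2\,dx=iE(q)/8$.
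\end{proof}

\subsection{One-fold and two-fold transformations of periodic potentials}

We call $\tilde q$ a \emph{Darboux transform} of $q$ if there is a matrix polynomial $T(x,\lambda)$ in $\lambda$, with coefficients locally absolutely continuous in $x\in\R$, such that
\begin{equation}\label{inter}
T_x+TU_q=U_{\tilde q}T,\qquad \det T|_{\lambda=0}\ne0 .
\end{equation}
Then $\det T$ and $T|_{\lambda=0}$ do not depend on $x$. Products and adjugates show that this is an equivalence relation. We put no restriction on the degree of $T$ or the zeros of $\det T$, and we do not assume that $T$ is periodic.

The $n$-fold DT of the DNLS equation is a product of the following \emph{elementary transformations} \cite{Imai,Steudel,XHW}. Let $z_0=\lambda_0^2\notin[0,\infty)$, and let $\ell(x)=\C\psi(x)$ be the line spanned by a nonzero solution at $\lambda_0$.

\emph{One-fold DT: $\lambda_0=i\beta$, $\beta>0$.} The vectors $(\phi,\bar\phi)^T$ form a real plane $\Pi$, which is preserved by the Lax pair. We call $\ell$ \emph{admissible} if it is spanned by a vector of $\Pi$, that is, if $u=\varphi/\phi$ has modulus one. Then
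\begin{equation}\label{one}
T=\begin{pmatrix}-\lambda u&i\beta\\ i\beta&-\lambda\bar u\end{pmatrix},\qquad \tilde q=u^2q-2\beta u,\qquad \det T=z-z_0 .
\end{equation}

\emph{Two-fold DT: $z_0\notin\R$.} Here every line is called admissible. Put $\Lambda=\lambda_0|\phi|^2+\bar\lambda_0|\varphi|^2$, which does not vanish, and $\alpha=\bar\Lambda/\Lambda$, $\gamma=(\bar z_0-z_0)\phi\bar\varphi/\Lambda$. Then
\begin{equation}\label{two}
T=\begin{pmatrix}\alpha z-|z_0|&\lambda\gamma\\-\lambda\bar\gamma&\bar\alpha z-|z_0|\end{pmatrix},\quad \tilde q=\alpha^2q-2i\alpha\gamma,\quad \det T=(z-z_0)(z-\bar z_0).
\end{equation}

In both cases $\ker T(\lambda_0)=\ell$. Relation \eqref{inter} is an algebraic consequence of $\psi_x=U\psi$, so it holds for $L^2$ potentials. If $q$ solves \eqref{dnls} and $\psi$ solves both Lax equations, then $\tilde q$ solves \eqref{dnls} and $T$ intertwines both Lax equations.

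The elementary transformation of $\tilde q$ with the line $\ran T(\lambda_0)$ has matrix $\pm\adj T$ and returns $q$. In \eqref{one} it replaces $u$ by $-\bar u$. In \eqref{two} it replaces $(\alpha,\gamma)$ by $(\bar\alpha,-\gamma)$, because a matrix of that shape is determined by its kernel at $\lambda_0$.

If $\ell$ is $L$-periodic, we call the transformation \emph{periodic}. Then $\tilde q\in L^2(\T)$ and
\begin{equation}\label{conj}
\tilde N=TNT^{-1},\qquad \Delta_{\tilde q}=\Delta_q .
\end{equation}

By Lemma \ref{growth}, $D\not\equiv0$. Let $\nu(z_0)$ be the order of $D$ at $z_0$, and let $m_q(z_0)$ be the least of the orders of $G,B,B^*$ there. For $z_0\neq0$ this is the order of $N=\Phi(x)N(0)\Phi(x)^{-1}$, so it does not depend on $x$. Define the \emph{defect}
\[
d_q(z_0)=\lfloor\nu(z_0)/2\rfloor-m_q(z_0).
\]
By \eqref{det}, $d_q\ge0$. Also $d_q=0$ on $[0,\infty)$, since both terms in \eqref{det} are nonnegative there and cannot cancel. We call $q$ \emph{regular} if $d_q\equiv0$. By \eqref{conj}, a periodic elementary transformation at $z_0$ does not change the defect outside $\{z_0,\bar z_0\}$.

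\begin{lemma}\label{defect}
Let $z_0\notin[0,\infty)$, $m=m_q(z_0)$ and $N=(z-z_0)^mN_0$.
\begin{itemize}
\item[(a)] If $d_q(z_0)\ge1$, then $\ker N_0(x,\lambda_0)$ is a periodic admissible line. The transformation with this line lowers $d(z_0)$ by one. We call it the \emph{reduction} at $z_0$.
\item[(b)] If $m\ge1$, then every line of solutions at $\lambda_0$ is periodic. A transformation with an admissible line that is not an eigenline of $N_0(\lambda_0)$ raises $d(z_0)$ by one. We call it a \emph{raising step}.
\item[(c)] The inverse of a raising step is the reduction, and the inverse of the reduction is a raising step. In particular, the result of a raising step at $z_0$ determines the original potential and the line.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$ and put $\epsilon=\lambda-\lambda_0$. Choose a basis $e_1,e_2$ with $e_1\in\ell$. Since $\det T$ has a simple zero at $\lambda_0$, we have $T=H(\lambda)\diag(\epsilon,1)$ with $H$ holomorphic and invertible near $\lambda_0$. Thus $\ran T(\lambda_0)=\C H(\lambda_0)e_2$, and
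\begin{equation}\label{local}
N_0=\begin{pmatrix}n_1&n_2\\ n_3&-n_1\end{pmatrix},\qquad
TN_0T^{-1}=H\begin{pmatrix}n_1&\epsilon n_2\\ n_3/\epsilon&-n_1\end{pmatrix}H^{-1}.
\end{equation}

In case (a), $\det N_0=O(\epsilon^2)$, so $N_0(\lambda_0)$ is nonzero and nilpotent. Its kernel is periodic and is transported by $\Phi$. If $z_0<0$, then $N_0(\lambda_0)$ preserves $\Pi$, so the kernel is admissible. With this line, $n_1$ and $n_3$ vanish at $\lambda_0$ and $n_2$ does not. Then $n_1^2+n_2n_3=O(\epsilon^2)$ forces $n_3=O(\epsilon^2)$. Hence the second matrix in \eqref{local} vanishes to order exactly one. Since $n_2(\lambda_0)\ne0$, the line $\ran T(\lambda_0)$ is not an eigenline of its leading coefficient.

In case (b), $M(\lambda_0)=\pm I$, so all lines are periodic. By hypothesis $n_3(\lambda_0)\ne0$. Hence the second matrix in \eqref{local} has a simple pole, and the kernel of its residue is $\ran T(\lambda_0)$.

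The two statements about $\ran T(\lambda_0)$ prove (c).
\end{proof}

We shall use the following observation. Suppose that $z_0<0$ is a zero of $D$, that $D\ge0$ on a real neighbourhood of $z_0$, and that $d_q(z_0)=0$. Then $N_0(\lambda_0)$ acts on $\Pi$ with zero trace and positive determinant, so it has no real eigenvalue. Therefore
\begin{equation}\label{elliptic}
\text{every admissible line at such a point gives a raising step.}
\end{equation}

\subsection{Winding numbers and mass}

At $\lambda=i\beta$, the first row $(\Phi_{11},\Phi_{12})$ of $\Phi$ satisfies $|\Phi_{11}|^2-|\Phi_{12}|^2=1$. Let $-\vartheta_q(\beta)$ be the increment of $\arg\Phi_{11}$ over $[0,L]$. It is continuous in $(q,\beta)\in L^2\times(0,\infty)$, and at $x=0$, $z=-\beta^2$ we have
\begin{equation}\label{polar}
\Delta/2+iG=|A|e^{-i\vartheta_q(\beta)} .
\end{equation}
If $\Delta(-\beta^2)=\pm2$, then $M$ has an eigenvector in $\Pi$, so there is a periodic admissible line. Let $w_q(\beta)\in\Z$ be the winding number of its ratio $u:\T\to S^1$.

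\begin{lemma}\label{wind}
Suppose that $\Delta_q=\pm2$ at the points $-\beta^2$, $-\beta_j^2$ below.
\begin{itemize}
\item[(a)] $|\pi w_q(\beta)-\vartheta_q(\beta)|<\pi/2$. So $w_q(\beta)$ does not depend on the line, and it is locally constant among potentials with a given discriminant.
\item[(b)] Let $\tilde q$ arise from $q$ by periodic one-fold transformations at $\beta_1<\dots<\beta_n$, in this order. Then $w_{\tilde q}(\beta)=(-1)^nw_q(\beta)$ for $\beta<\beta_1$, and
\begin{equation}\label{mass}
\|\tilde q\|^2=\|q\|^2+4\pi\sum_{j=1}^n(-1)^{n-j}w_q(\beta_j).
\end{equation}
\item[(c)] As $\beta\to\infty$, $2\pi w_q(\beta)=2L\beta^2-\|q\|^2+O(1/\beta)$, uniformly on bounded subsets of $C^1(\T)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A solution in $\Pi$ has $\phi(x)=\Phi_{11}(x)\phi(0)(1+\zeta(x))$ with $|\zeta|<1$ and $\zeta(0)=0$. Since $u=\bar\phi/\phi$, we get $\pi w=\vartheta-\arg(1+\zeta(L))$.

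(b) Write $u=e^{i\theta}$. The spectral problem and \eqref{one} give
\begin{equation}\label{theta}
\theta_x=2\beta^2-2\beta\re(qe^{i\theta}),\qquad |u^2q-2\beta u|^2=|q|^2+2\theta_x .
\end{equation}
So one step at $\beta_1$, with ratio $u_1$, adds $4\pi w_q(\beta_1)$ to the mass. It sends a ratio $u$ at $\beta\ne\beta_1$ to
\begin{equation}\label{rec}
\tilde u=\frac{\beta_1-\beta u\bar u_1}{\beta_1u-\beta u_1},\qquad|\tilde u|=1 .
\end{equation}
The numerator and the denominator each wind like their larger term. Hence the new winding number is $-w_q(\beta)$ if $\beta<\beta_1$, and $w_q(\beta)-2w_q(\beta_1)$ if $\beta>\beta_1$. Let $4\pi\sigma_j$ be the mass added in the first $j$ steps. After these steps the winding number at $\beta_{j+1}$ is $w_q(\beta_{j+1})-2\sigma_j$. Thus $\sigma_{j+1}=w_q(\beta_{j+1})-\sigma_j$, which gives \eqref{mass}.

(c) Put $\rho=\re(qe^{i\theta})$. By \eqref{theta},
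\[
2\beta\rho=\beta^{-1}\rho\,\theta_x+|q|^2+\re(q^2e^{2i\theta}),\qquad
q^2e^{2i\theta}=q^2e^{2i\theta}\Big(\frac{\theta_x}{2\beta^2}+\frac\rho\beta\Big).
\]
Integration by parts shows that $\int qe^{i\theta}\theta_x$ and $\int q^2e^{2i\theta}\theta_x$ are bounded. So $\int_0^L2\beta\rho\,dx=\|q\|^2+O(1/\beta)$. Now integrate the first equation of \eqref{theta}.
\end{proof}

\subsection{$N$-fold transformation and potentials of finite genus}

We say that $q\in L^2(\T)$ has \emph{finite genus} if $D$ has finitely many zeros of odd order. Then
\[
D=RS^2,
\]
where $R$ is a monic real polynomial with simple roots and $S$ is entire. Since $D\ge0$ on $[0,\infty)$, $S$ is real on $\R$.

\begin{theorem}\label{hoch}
Let $q\in L^2(\T)$ have finite genus. Then $d_q$ has finite support, and $q$ is obtained by finitely many raising steps from a regular potential $f$ with $\Delta_f=\Delta_q$. Once the order of the points is fixed, $f$ and the lines are unique. The potential $q$ is real analytic, and the set $X_0$ of regular potentials with discriminant $\Delta_q$ is compact in $C^\infty(\T)$.
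\end{theorem}

\begin{proof}
\emph{Step 1: the discriminant near infinity.} For large $|\lambda|$ choose a holomorphic branch of $\sqrt{R(\lambda^2)}$ and put $\mu=\Delta/2+iS\sqrt R$. Then $\mu^{-1}=\Delta-\mu$. So $\mu=\lambda^ke^{ih}$ with $k\in\Z$ and $h$ holomorphic for large $|\lambda|$. The bound $|\mu^{\pm1}|\le|\Delta|+1$ gives $|\im h|\le C|\lambda|^2$, whence
\[
h=h_2\lambda^2+h_1\lambda+h_0+O(1/\lambda).
\]
Since $|\mu|=1$ for large positive $\lambda$, we have $k=0$ and $h$ has real coefficients. Lemma \ref{growth} on the ray $\arg\lambda=\pi/8$ gives $h_2=\pm L$ and $h_1=0$. We may assume $h_2=L$. As $\cos h=\Delta/2$ is even in $\lambda$, so is $h$. Thus
\begin{equation}\label{h}
\Delta=2\cos h(z),\qquad h(z)=Lz+h_0+O(1/z).
\end{equation}
The function $\sqrt R=\pm\sin h/S$ is single-valued for large $|z|$, so $\deg R=2s$ is even.

By \eqref{h}, all zeros of $D=\sin^2h$ of large modulus are real and double. Denote the negative ones by $-b_l^2$, where $b_l>0$, $h(-b_l^2)=-\pi l$ and $l\ge l_0$. Then $\Delta(-b_l^2)=2(-1)^l$, and $D>0$ between consecutive ones.

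\emph{Step 2: the defect has finite support.} Consider all potentials obtained from $q$ by finitely many periodic one-fold transformations at the points $b_l$. Their masses are nonnegative and lie in $\|q\|^2+4\pi\Z$. So one of them, $\hat q$, has least mass. Put $w_l=w_{\hat q}(b_l)$ and $\vartheta=\vartheta_{\hat q}$. Formula \eqref{mass} for the two points $b_l,b_{l+1}$ gives $w_{l+1}\ge w_l$.

For $b_l<\beta<b_{l+1}$ we have $G^2=D+\beta^2|B|^2>0$ at $z=-\beta^2$. By \eqref{polar}, $\vartheta$ maps $[b_l,b_{l+1}]$ into some interval $[\pi j,\pi(j+1)]$. By Lemma \ref{wind}(a), $w_l$ and $w_{l+1}$ belong to $\{j,j+1\}$. They differ, because $\Delta$ has opposite signs at the two ends. Monotonicity forces $w_l=j$ and $w_{l+1}=j+1$, so
\[
\vartheta(b_l)\ge\pi w_l,\qquad\vartheta(b_{l+1})\le\pi w_{l+1}.
\]
Hence $\vartheta(b_l)=\pi w_l$ for all $l>l_0$. At these points $G=0$ by \eqref{polar}, and then $B=0$ by \eqref{det}. So $d_{\hat q}$ vanishes there and has finite support. Since $d_q$ differs from $d_{\hat q}$ at finitely many points, it has finite support too.

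Finitely many reductions now take $q$ to a regular potential $f$. Lemma \ref{defect}(c) gives the representation of $q$ and its uniqueness.

\emph{Step 3: regular potentials.} Let $f\in X_0$. Then $g=G/S$ and $b=B/S$ are entire in $z$, of order at most one. By Lemma \ref{growth}, $g=O(|z|^s)$ and $b=O(|z|^{s-1/2})$ on the four rays. By the Phragm\'en--Lindel\"of principle they are polynomials, with $\deg g\le s$ and $\deg b\le s-1$. Equations \eqref{det} and \eqref{ode} become
\begin{equation}\label{poly}
g^2+zbb^*=R,\qquad b_x=2izb-2ifg,\qquad ig_x=z(\bar fb-fb^*).
\end{equation}
By interpolation the coefficients are absolutely continuous in $x$. The leading coefficient of $g$ is $\pm1$, and we choose the sign of $S$ to make it $1$. The coefficient of $z^s$ in the second equation shows that $f$ is the coefficient of $z^{s-1}$ in $b$. In particular $f=0$ if $s=0$.

Thus the real and imaginary parts of the coefficients of $g,b$ solve an autonomous polynomial system of differential equations, and $f$ is real analytic. Elementary transformations preserve analyticity, so $q$ is real analytic.

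The identity $g^2+z|b|^2=R$ on $1\le z\le2$ bounds the coefficients uniformly in $x$ and $f\in X_0$. The system then bounds all their derivatives. Finally $X_0$ is closed, because divisibility of $G$ and $B$ by $S$ survives locally uniform limits.
\end{proof}

\section{Particular solutions}

By a \emph{seed} we mean $p=ce^{iax}$, $a\in\R$, where either $a=c=0$, or $c>0$ and $c^2\ne2a$. Nothing is lost by excluding $c^2=2a>0$, since by \eqref{one} these plane waves are one-fold transforms of zero. The seed evolves as $pe^{i\omega t}$ with $\omega=a(a-c^2)$. A fundamental solution of its Lax pair is
\begin{equation}\label{Psi}
\Psi=e^{J(ax+\omega t)/2}e^{K\xi},\quad
K=\begin{pmatrix}i(z-a/2)&\lambda c\\-\lambda c&-i(z-a/2)\end{pmatrix},\quad \xi=x+2(z+z_*)t,
\end{equation}
where $z_*=(a-c^2)/2$. The eigenvalues of $K$ are $\pm i\kappa$, with
\begin{equation}\label{kappa}
\kappa^2=z^2+(c^2-a)z+\frac{a^2}4=(z-z_*)^2+\frac{c^2(2a-c^2)}4 .
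\end{equation}
If $aL\in2\pi\Z$, then $\Delta_p=2\cos(aL/2)\cos L\kappa$. So $p$ has finite genus, with $R=1$ if $c=0$ and $R=\kappa^2$ if $c>0$.

Put $p'=\sqrt{c^2-2a}\,e^{-iax}$ if $c^2>2a$, and $p'=p$ otherwise. In the first case $-p'$ is the one-fold transform of $p$ with $2\beta=c+\sqrt{c^2-2a}$ and $u=e^{-iax}$.

\begin{theorem}\label{borg}
Let $p$ be an $L$-periodic seed and $q\in L^2(\T)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Delta_q=\Delta_p$.
\item[(ii)] $q$ is obtained from $e^{i\tau}p$ or $e^{i\tau}p'$, $\tau\in\R$, by finitely many raising steps.
\item[(iii)] $q$ is a Darboux transform of $p$.
\end{itemize}
In (ii) the initial potential and the lines are unique once the order of the points is fixed. A seed that is not $L$-periodic has no $L$-periodic Darboux transform.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Theorem \ref{hoch} it is enough to find the regular potentials $f$. If $c=0$, then $s=0$ and $f=0$. If $c>0$, then $s=1$, $g=z+g_0$ and $b=f$. Now \eqref{poly} gives
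\[
g_0^2=a^2/4,\qquad 2g_0+|f|^2=c^2-a,\qquad f_x=-2ig_0f .
\]
The continuous function $g_0$ is therefore constant. The value $-a/2$ gives $f=e^{i\tau}p$. The value $a/2$ requires $c^2>2a$ and gives $f=e^{i\tau}p'$.

(ii)$\Rightarrow$(iii). A phase rotation is the Darboux transformation $T=e^{J\tau/2}$, and $p'$ is a Darboux transform of $p$.

(iii)$\Rightarrow$(i). We allow any real $a$, which will also prove the last assertion. Let $T$ take $p$ to $q$, and put
\[
W_j=T(0,\lambda)^{-1}T(jL,\lambda)e^{JajL/2}.
\]
These matrices have determinant one. Their entries are rational in $\lambda$, of degree bounded independently of $j$. The relation $\Phi_q(jL)=\Phi_q(L)^j$ gives
\[
(W_1e^{LK})^j=W_je^{jLK}.
\]
For $j=2$ this says that $e^{LK}W_1e^{-LK}=W_1^{-1}W_2$ is rational. Pass to an eigenbasis of $K$ that is algebraic in $\lambda$. There the conjugation multiplies the off-diagonal entries of $W_1$ by $e^{\pm2iL\kappa}$, which is not algebraic. So these entries vanish, $W_1$ commutes with $K$, and $W_j=W_1^j$.

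Now $\tr W_j$ is a polynomial of degree $j$ in $\tr W_1$, yet has bounded degree in $\lambda$. Hence $\tr W_1$ is constant, and its value at $\lambda=0$ is $2\cos(aL/2)$. It follows that
\[
W_1=\cos(aL/2)I+\rho K,\qquad\rho^2\kappa^2=\sin^2(aL/2),
\]
with $\rho$ rational. If $c>0$, then $\kappa^2$ has a simple root as a polynomial in $\lambda$, so $\sin(aL/2)=0$. If $c=0$, this holds because $a=0$. Thus $p$ is $L$-periodic and $\rho=0$. The monodromy of $q$ is conjugate to $W_1e^{LK}$, which is that of $p$.
\end{proof}

\subsection{Darboux transformations applied to the zero seed}

Here $D=\sin^2Lz$, so defects can occur only at $z=-\pi k/L$, $k\ge1$, and are at most one. The admissible ratios at these points are
\begin{equation}\label{uzero}
u_j=\exp i\big(2\beta_j^2x-4\beta_j^4t+\tau_j\big),\qquad\beta_j^2=\pi k_j/L .
\end{equation}
Let $q^{[n]}$ be obtained from zero by \eqref{one} at $\beta_1<\dots<\beta_n$, the remaining ratios being updated by \eqref{rec} after each step. No denominator vanishes. This is the $n$-fold solution of \cite{XHW} with eigenvalues $i\beta_j$. Since $w_0(\beta_j)=k_j$, Theorem \ref{borg}, \eqref{elliptic} and \eqref{mass} give the following.

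\begin{corollary}\label{zero}
A potential $q\in L^2(\T)$ has $\Delta_q=2\cos Lz$ if and only if $q=q^{[n]}(\cdot,0)$ for some $n\ge0$, integers $0<k_1<\dots<k_n$ and phases $\tau_j\in\R/2\pi\Z$. These data are unique, and
\[
\|q\|^2=4\pi\big(k_n-k_{n-1}+\dots+(-1)^{n-1}k_1\big).
\]
\end{corollary}

In particular, the discriminant determines the zero potential among potentials of mass less than $4\pi$, and this constant is sharp. Mass exactly $4\pi$ occurs for $n=1$, $k_1=1$, and for
\[
q^{[2]}=2(\beta_2^2-\beta_1^2)\frac{\beta_1u_1-\beta_2u_2}{(\beta_1u_2-\beta_2u_1)^2},\qquad k_2=k_1+1,
\]
and in no other case.

\subsection{Darboux transformations applied to non-zero seeds}

The multiple zeros of $D=\sin^2L\kappa$ outside $[0,\infty)$ form the set
\[
Z=\{z\notin[0,\infty):\ \kappa(z)^2=(\pi k/L)^2\text{ for some integer }k\ge1\}.
\]
This formula covers the zero seed as well. By \eqref{kappa}, $\nu=2$ on $Z\setminus\{z_*\}$, and $\nu(z_*)=4$ if $z_*\in Z$.

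We count the raising steps by their lines at $x=0$. At a negative point with defect zero they form a circle, by \eqref{elliptic}. At a nonreal point with defect zero, $N_0(\lambda_0)$ has two eigenlines, and the other lines form a copy of $\C\setminus\{0\}$. At $z_*$ with defect one, $N_0(\lambda_0)$ is nilpotent and one admissible line is excluded.

Theorem \ref{borg} therefore gives a list without repetitions of all $L$-periodic Darboux transforms of $p$. One chooses a rotation of $p$ or $p'$, finitely many points of $Z$ up to conjugation, and for each of them a row of Table \ref{tab} and a value of its parameters.

\begin{table}[ht]
\caption{Classification of the periodic solutions generated by a DT of any order. Here $\Omega=c^2(2a-c^2)$ and $k\ge1$.}\label{tab}
\begin{tabular}{|l|l|c|l|l|}\hline
point of $Z$&occurrence&defect&transformation&parameters\\\hline
$z<0$, $z\ne z_*$&infinitely many&1&one-fold&$S^1$\\\hline
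$z=z_*$&$c^2>a$, $\Omega=(2\pi k/L)^2$&1&one-fold&$S^1$\\\cline{3-5}
&&2&one-fold twice&$S^1\times\R$\\\hline
$z,\bar z\notin\R$&$\Omega>(2\pi k/L)^2$&1&two-fold&$\C\setminus\{0\}$\\\hline
\end{tabular}
\end{table}

Let $F=\{-\beta_1^2,\dots,-\beta_n^2\}\subset Z$ with $0<\beta_1<\dots<\beta_n$. Denote by $\cT(p,F)$ the set of potentials obtained from the rotations of $p$ by one-fold transformations at $\beta_1,\dots,\beta_n$. By uniqueness it is homeomorphic to a torus of dimension $n+1$, or $n$ if $p=0$. Time-dependent eigenfunctions \eqref{Psi} show that it is filled with smooth solutions of \eqref{dnls}.

For the seed, $\theta+ax$ satisfies $(\theta+ax)_x=a+2\beta^2-2\beta c\cos(\theta+ax)$, by \eqref{theta}. Also $(a+2\beta^2)^2-4\beta^2c^2=4\kappa^2$. So at $\beta_j$ this angle makes $k_j$ turns per period, in the direction $\varepsilon_j=\operatorname{sign}(a+2\beta_j^2)$, where $k_j$ is the integer in the definition of $Z$. By \eqref{mass}, the mass on $\cT(p,F)$ is
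\begin{equation}\label{massp}
\|q\|^2=Lc^2+4\pi\sum_{j=1}^n(-1)^{n-j}\Big(\varepsilon_jk_j-\frac{aL}{2\pi}\Big).
\end{equation}

\section{Stability of the solutions}

Equation \eqref{dnls} is locally well-posed in $H^1(\T)$, with solutions that are limits of smooth solutions \cite{Herr}, and these solutions are global \cite{BP2}. Smooth solutions conserve the mass and the energy, and they conserve $\Delta$ because $M_t=[V,M]$. By continuity so do all $H^1$ solutions.

Let $Y$ be $L^2(\T)$ or $H^1(\T)$. A compact set $\cT\subset C^\infty(\T)$ is \emph{stable in $Y$} if for each $\varepsilon>0$ there is $\delta>0$ such that every $H^1$ solution with $\dist_Y(q(0),\cT)<\delta$ has $\dist_Y(q(t),\cT)<\varepsilon$ for all $t$. For $Y=L^2$, $\delta$ is not allowed to depend on the $H^1$ norm.

\subsection{Solutions of finite genus}

We use the following condition on $q$.

\begin{itemize}
\item[(S)] Every multiple zero $z_0\notin[0,\infty)$ of $D$ is negative, and $D\ge0$ on a real neighbourhood of it. Moreover either $\nu(z_0)=2$, or $\nu(z_0)=4$ and $d_q(z_0)=1$.
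\end{itemize}

\begin{theorem}\label{stab}
Let $q$ have finite genus and satisfy {\rm(S)}. Then
\[
X(q)=\{f\in L^2(\T):\ \Delta_f=\Delta_q,\ d_f=d_q\}
\]
is compact in $C^\infty(\T)$. Every nonempty open and closed subset $\cT$ of $X(q)$ is stable in $L^2$ and in $H^1$.
\end{theorem}

\begin{proof}
\emph{Step 1: compactness and mass.} By (S), $d_q$ equals one at some number $n$ of negative points and vanishes elsewhere. By Theorem \ref{hoch} and \eqref{elliptic}, $X=X(q)$ is a continuous image of $X_0\times(S^1)^n$, so it is compact.

By \eqref{h}, $Lb_l^2=\pi l+h_0+o(1)$. By Lemma \ref{wind}(c), the integers $w_f(b_l)-l$ converge to $(2h_0-\|f\|^2)/2\pi$, uniformly for $f\in X$. So there is $l_1$ such that
\begin{equation}\label{wl}
w_f(b_l)=l+\frac{2h_0-\|f\|^2}{2\pi}>0\qquad(f\in X,\ l\ge l_1).
\end{equation}
We take $l_1$ so large that $d_q$ is supported in $(-b_{l_1}^2,0)$. By \eqref{wl}, the mass takes finitely many values on $X$. Splitting $\cT$, we may assume that it is constant on $\cT$.

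\emph{Step 2: $X$ is open in the isospectral set.} Let $q_j\to f\in X$ in $L^2$, with $\Delta_{q_j}=\Delta_q$. Let $z_0<0$ be a multiple zero of $D$, and fix $\epsilon\in(0,|z_0|)$ such that $D>0$ for real $z$ with $0<|z-z_0|\le\epsilon$. For any potential with this discriminant, $G^2=D+|z||B|^2$ there. So $G\ne0$ on this punctured interval, and $m(z_0)$ is the order of $G$ at $z_0$. Thus $m(z_0)$ is odd exactly when $G(z_0-\epsilon)G(z_0+\epsilon)<0$.

It follows that $d_{q_j}(z_0)\equiv d_q(z_0)\pmod 2$ for large $j$. Since $0\le d_{q_j}(z_0)\le\nu(z_0)/2$, condition (S) makes them equal. Hence $d_{q_j}=d_q$ on $[-b_{l_1}^2,0)$ for large $j$.

It remains to exclude defects that escape to infinity. By Theorem \ref{hoch}, $q_j$ has a finite number $n_j$ of further defects, at points $-b_l^2$ with $l>l_1$. Reduce them in decreasing order of $l$. We obtain $f_j\in X$, from which $q_j$ arises as in Lemma \ref{wind}(b). By Lemma \ref{wind}(a),(b), for large $j$
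\[
w_f(b_{l_1})=w_{q_j}(b_{l_1})=(-1)^{n_j}w_{f_j}(b_{l_1}).
\]
By \eqref{wl}, $n_j$ is even and $\|f_j\|=\|f\|$. The sum in \eqref{mass} is then an alternating sum of $n_j$ strictly increasing integers, and is at least $n_j/2$. So
\[
\|q_j\|^2\ge\|f\|^2+2\pi n_j .
\]
As $\|q_j\|\to\|f\|$, we get $n_j=0$ and $q_j\in X$ for large $j$.

By compactness there is now $\varepsilon_0>0$ such that every potential with discriminant $\Delta_q$ within $L^2$ distance $\varepsilon_0$ of $\cT$ belongs to $\cT$.

\emph{Step 3: stability in $L^2$.} For fixed $z$, the map $f\mapsto\Delta_f(z)$ is sequentially weakly continuous on $L^2$. Indeed, along a weakly convergent sequence the matrices $\Phi$ are bounded in $H^1(0,L)$. Subsequences converge uniformly, and one passes to the limit in $\Phi=I+\int_0^xU\Phi$.

Suppose that stability fails. By continuity in time there are $0<\varepsilon\le\varepsilon_0$, solutions $q_j$ and times $t_j$ with
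\[
\dist_{L^2}(q_j(0),\cT)\to0,\qquad\dist_{L^2}(q_j(t_j),\cT)=\varepsilon .
\]
Along a subsequence $q_j(t_j)$ converges weakly to some $f$. Conservation of $\Delta$ gives $\Delta_f=\Delta_q$. Compactness of $\cT$ and weak lower semicontinuity give $\dist_{L^2}(f,\cT)\le\varepsilon$. So $f\in\cT$ by Step 2. Then $\|q_j(t_j)\|=\|q_j(0)\|\to\|f\|$, so the convergence is strong. This contradicts $\varepsilon>0$.

\emph{Step 4: stability in $H^1$.} Let $\dist_{H^1}(q_j(0),\cT)\to0$, and put $v_j=q_j(t_j)$ for arbitrary $t_j$. By Step 3, a subsequence converges in $L^2$ to some $f\in\cT$. By Lemma \ref{growth}, $E$ is constant on $\cT$, so $E(v_j)\to E(f)$. The Cauchy--Schwarz and Gagliardo--Nirenberg inequalities give
\[
\tfrac12\|\partial_xv_j\|^2\le E(v_j)+\|v_j\|_{L^6}^6\le C+C\|v_j-f\|^4\|v_j-f\|_{H^1}^2 .
\]
So $v_j$ is bounded in $H^1$, and converges to $f$ uniformly and weakly in $H^1$. The quartic and sextic terms of $E$ converge, hence $\|\partial_xv_j\|\to\|f_x\|$. Thus $v_j\to f$ in $H^1$, which proves stability.
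\end{proof}

\begin{corollary}\label{real}
Let $q$ have finite genus, and suppose that all roots of $R$ are real. Then {\rm(S)} holds for the period $L$ and for each of its multiples. So for each of these periods the set $X(q)$ is stable in $L^2$ and $H^1$.
\end{corollary}

\begin{proof}
Replacing $L$ by a multiple multiplies $D$ by the square of a polynomial in $\Delta$ and leaves $R$ unchanged. So it suffices to treat the period $L$.

Differentiating $D=RS^2$ shows that $Q=\Delta'/(2S)$ is entire. Near infinity $Q=\pm h'\sqrt R$, so $Q$ is a polynomial of degree $s$. There are $s$ intervals $(r_j,r_j')$ on which $R<0$. On each of them $|\Delta|$ attains a maximum greater than $2$, at a root $\zeta_j$ of $Q$. So these are all the roots of $Q$.

At a multiple zero of $D$, the order of $Q$ is $\nu-1-\lfloor\nu/2\rfloor$. This must be zero, so $\nu=2$. No such zero lies in $(r_j,r_j')$, since $|\Delta|$ would then have two maxima greater than $2$ there.

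It remains to exclude nonreal zeros. Continue $h$ to the upper half-plane by
\[
h'(z)=L\prod_{j=1}^s\frac{z-\zeta_j}{\sqrt{(z-r_j)(z-r_j')}} .
\]
Then $|\arg h'(z)|$ is at most half the total angle subtended at $z$ by the intervals, which is less than $\pi/2$. So $\im h$ increases strictly along vertical lines. On the real axis $\im h$ vanishes where $R\ge0$, and on each $(r_j,r_j')$ it first increases and then decreases. Hence $\im h>0$, and $D=\sin^2h\ne0$, in the upper half-plane.
\end{proof}

Real roots of $R$ are nonpositive, because $D\ge0$ on $[0,\infty)$. So the hypothesis of Corollary \ref{real} says that all branch points $\lambda$ lie on the imaginary axis, which is the condition of \cite{CPU}.

\subsection{Solutions generated from zero and non-zero seeds}

\begin{theorem}\label{sharp}
Let $p=ce^{iax}$ be an $L$-periodic seed, and let $F\subset Z\cap(-\infty,0)$ be finite. The torus $\cT(p,F)$ is stable, in $L^2$ or equivalently in $H^1$, if and only if one of the following holds:
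\begin{itemize}
\item[(a)] $c^2(2a-c^2)<(2\pi/L)^2$;
\item[(b)] $c^2(2a-c^2)=(2\pi/L)^2$, and either $c^2\le a$ or $z_*\in F$.
\end{itemize}
In all other cases there is a smooth $L$-periodic solution, not on the torus, whose $H^1$ distance from it tends to zero as $t\to-\infty$.
\end{theorem}

\begin{proof}
Let $q\in\cT(p,F)$. Under (a) or (b), condition (S) follows from \eqref{kappa}. By Theorem \ref{borg}, $X(q)=\cT(p,F)\cup\cT(p',F)$, and these two compact sets are equal or disjoint. So Theorem \ref{stab} applies.

In the remaining cases we first construct a smooth periodic solution $\hat p$. It will have nonzero defect only at $z_0$ and $\bar z_0$, for some $z_0\notin F$, and will approach the rotations of $p$ in $H^1$ as $t\to-\infty$.

\emph{Case 1: $c^2(2a-c^2)>(2\pi/L)^2$.} Here $\hat p$ is an Akhmediev breather. There is $z_0=z_*+i\eta\in Z$ with $\eta>0$ and $\kappa=\pi/L$. Let $Ke_\pm=\pm i\kappa e_\pm$. Apply the two-fold DT with
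\[
\psi=e^{J(ax+\omega t)/2}\big(e^{i\kappa\xi}e_++e^{-i\kappa\xi}e_-\big),\qquad\xi=x+4z_*t+2i\eta t .
\]
This is a raising step for every $t$. As $t\to-\infty$, the second term is exponentially small relative to the first, together with its $x$-derivatives. By \eqref{two}, the first term alone gives a plane wave $Ce^{i(ax+\omega t)}$. It has discriminant $\Delta_p$, hence the same polynomial $R$, and so $|C|=c$.

\emph{Case 2: $c^2(2a-c^2)=(2\pi/L)^2$ and $z_0=z_*=-\beta_*^2\notin F$, with $\beta_*>0$.} Take $0\ne e\in\Pi$ and put $e'=K(i\beta_*)e\in\Pi$. These vectors are independent, since $K(i\beta_*)$ has no real eigenvalue. Let $T$ be the one-fold DT with eigenfunction $\Psi(i\beta_*)e=(\phi,\bar\phi)^T$ and ratio $u$. It is a raising step, and its result $q^{[1]}$ has $m(z_*)=d(z_*)=1$. Put
\[
Y_1=T(i\beta_*)\Psi(i\beta_*)e',\qquad Y_2=\partial_\beta\big[T(i\beta)\Psi(i\beta)e\big]_{\beta=\beta_*} .
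\]
The bracket vanishes at $\beta_*$, so both vectors solve the Lax pair of $q^{[1]}$ at $i\beta_*$. Both lie in $i\Pi$. Differentiating $\det(T\Psi e',T\Psi e)=(\beta_*^2-\beta^2)\det(e',e)$ shows that they are independent. By Lemma \ref{defect}(c), $\C Y_1=\ran T(i\beta_*)$ is the only eigenline of the nilpotent matrix $N_0(i\beta_*)$ of $q^{[1]}$. So $Y_2$ gives a second raising step, whose result we call $\hat p$.

We have $e^{K\xi}=\cos(\kappa\xi)I+\kappa^{-1}\sin(\kappa\xi)K$. At $\beta_*$, $\partial_\beta\kappa=0$ and $\partial_\beta\xi=-4\beta_*t$. Therefore
\[
Y_2=-4\beta_*t\,Y_1+O(1),
\]
uniformly in $x$ and together with all $x$-derivatives. The components of $Y_1$ have modulus $\beta_*|\det(e,e')|/|\phi|$, which is bounded below. So the ratio of $Y_2$ is $-\bar u+O(1/t)$. Since the ratio $-\bar u$ gives the inverse of $T$, we obtain $\hat p=pe^{i\omega t}+O(1/t)$ in $H^1$.

In both cases, now apply one-fold transformations to $\hat p$ at the points of $F$, using admissible solutions of the Lax pair. They are periodic by Lemma \ref{defect}(b). The result $q(t)$ is a smooth periodic solution with nonzero defect at $z_0$, so it is not on $\cT(p,F)$. It is a continuous function, with values in $H^1(0,L)$, of $\hat p(t)\in H^1$ and of the $n$ ratios at $x=0$. These ratios range over a compact set. Hence $\dist_{H^1}(q(t),\cT(p,F))\to0$ as $t\to-\infty$, which excludes stability in either norm.
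\end{proof}

Condition (a) holds for every period when $p=0$ or $c^2>2a$. So all these tori, including those of Corollary \ref{zero} and those generated from a constant seed, are stable to all subharmonic perturbations.

The two thresholds in (b) behave differently. For $L=2\pi$ and $a\in\Z$, the plane wave $ce^{iax}$ is orbitally unstable exactly when
\[
a\ge2\quad\text{and}\quad a-\sqrt{a^2-1}<c^2\le a+\sqrt{a^2-1}.
\]
At the upper endpoint the plane wave is unstable, while its one-fold transform at $z_*$ is stable.

\section{Conclusions}

We have determined which spatially periodic solutions of the DNLS equation the DT generates from zero, constant and plane wave seeds, and which of the resulting multi-phase tori are stable. The results extend earlier work in three ways.
\begin{itemize}
\item The formulae of \cite{Imai,Steudel,XHW,GLL} construct solutions, and \cite{XHW} classifies the one-fold case. For periodic solutions, Theorem \ref{borg} characterizes the range of the DT of all orders by the discriminant alone. Table \ref{tab} gives unique parameters, and \eqref{massp} gives the mass of each torus.
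\item Theorem \ref{hoch} reduces every $L^2$ potential of finite genus to a regular one by a finite DT, although the DT is available at infinitely many points.
\item The stability results of \cite{HSS,CPU,LTY} are spectral and concern standing waves. Theorem \ref{stab} and Corollary \ref{real} are nonlinear, and hold in the critical norm for any genus and any mass. Theorem \ref{sharp} is sharp.
\end{itemize}
We have not shown that (S) is necessary beyond the tori of Theorem \ref{sharp}. Solutions that are only quasi-periodic in $x$, and potentials of infinite genus, are not covered.

\end{document}
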